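\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\dual}[2]{\langle{#1},{#2}\rangle}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ds}{\mathcal{D}_{\sigma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Global regularity in generic media]{Global Regularity and Energy Equality for the $3$D Navier--Stokes and Convective Brinkman--Forchheimer Equations in Generic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

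\subjclass[2020]{Primary 35Q30, 76D03; Secondary 76S05, 35B27}
\keywords{Navier--Stokes, Brinkman--Forchheimer, Global strong solutions, Energy equality, Generic well-posedness, Perforated domains}

\begin{abstract}
We study the three-dimensional equations
$$ \partial_tu-\mu\Delta u+(u\cdot\nabla)u+\nabla p+\alpha(x)u+\beta\abs{u}^{r-1}u=f $$
for $1\le r\le3$ and arbitrary $\mu>0$, $\beta\ge0$, a family that contains the Navier--Stokes equations. For bounded $H^1$ data of any size, we prove that the solution becomes globally regular after a time-independent change of $\alpha$ that is arbitrarily small in $L^1$. The same is achieved, with no change to the equations, by removing from the domain finitely many balls of arbitrarily small total radius and making a correspondingly small adjustment of the datum. As a consequence, for a generic coefficient $\alpha$, and also for a generic Mosco limit of domains, an open and dense set of $H^1$ data gives global strong solutions, and a generic $L^2$ datum has exactly one Leray--Hopf solution, which satisfies the energy equality. The force is never perturbed and may be zero.
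\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the three-dimensional convective Brinkman--Forchheimer equations (CBF)
\begin{equation}\label{cbf}
\left\{\begin{aligned}
\partial_tu-\mu\Delta u+(u\cdot\nabla)u+\nabla p+\alpha u+\beta\abs{u}^{r-1}u&=f,\\
\dv u&=0,\\
u(x,0)&=u_0(x),
\end{aligned}\right.
\end{equation}
for a velocity $u$ and a pressure $p$. They are posed in a non-empty open subset $\Omega$ of a torus $\T=\R^3/L\mathbb{Z}^3$, with $u=0$ on $\partial\Omega$. This covers the periodic problem, with no constraint on the mean, and the no-slip problem in every bounded open subset of $\R^3$. We fix once and for all
$$ \mu>0,\qquad \beta\ge0,\qquad 1\le r\le3,\qquad f\in L^2(0,\infty;L^2(\T)). $$
The case $\alpha=\beta=0$ is that of the Navier--Stokes equations (NSE).

The Darcy coefficient $\alpha=\alpha(x)\ge0$ is inversely proportional to the permeability of the material through which the fluid moves, and it does not depend on time. Together with $\Omega$ it describes the medium. We show that singularities of \eqref{cbf} can be prevented for all time by an arbitrarily small change of the medium.

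We write $\dual{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\T)$, and we extend functions on $\Omega$ by zero. Let $\Ds(\Omega)$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $V(\Omega)$ be its closure in the norm $\norm{v}_V^2=\norm{v}^2+\norm{\nabla v}^2$. We put $V=V(\T)$. For $\alpha$ in the cone $L^1_+(\Omega)$ of non-negative integrable functions, set
$$ \fa(v,\varphi):=\mu\dual{\nabla v}{\nabla\varphi}+\int\alpha\,v\cdot\varphi\dd x,\qquad \fa(v):=\fa(v,v). $$
The nonlinear terms are denoted by $F(u):=\beta\abs{u}^{r-1}u$ and $N(u):=(u\cdot\nabla)u+F(u)$.

A \emph{medium} is a pair $(W,\alpha)$, where $W$ is a closed subspace of the Hilbert space $\{v\in V:\fa(v)<\infty\}$ with norm $(\fa(v)+\norm{v}^2)^{1/2}$. The closure of $W$ in $L^2$ is denoted by $H_W$. Problem \eqref{cbf} corresponds to $W=V_\alpha(\Omega)$, the closure of $V(\Omega)\cap L^\infty$ in this Hilbert space. If $\alpha\in L^{3/2}$, then $V_\alpha(\Omega)$ is the usual space $V(\Omega)$.

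\begin{definition}
A \emph{weak solution} in the medium $(W,\alpha)$ with initial condition $u_0\in H_W$ is a weakly continuous $u:[0,\infty)\to H_W$ with $u(0)=u_0$, such that $u\in L^2(0,T;W)$ and $\beta\abs{u}^{r+1}\in L^1(\T\times(0,T))$ for all $T$, and
\begin{equation}\label{weak}
\frac{\mathrm{d}}{\mathrm{d}t}\dual{u}{\varphi}+\fa(u,\varphi)+\dual{N(u)}{\varphi}=\dual{f}{\varphi}\quad\mbox{for all}\quad\varphi\in W.
\end{equation}
It is a \emph{Leray--Hopf solution} if its energy defect
$$ d_u(t):=\frac12\norm{u_0}^2-\frac12\norm{u(t)}^2-\int_0^t\Big(\fa(u)+\beta\norm{u}_{L^{r+1}}^{r+1}-\dual{f}{u}\Big)\dd t' $$
is non-negative for all $t$, and it satisfies the \emph{energy equality} if $d_u\equiv0$.
\end{definition}

Leray--Hopf solutions exist for all $u_0\in H_W$ by the Galerkin method. We require the energy inequality only from time zero, which makes uniqueness statements stronger.

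\begin{definition}
A weak solution is a \emph{global strong solution} if it belongs to $L^s(0,\infty;V)$ for every $2\le s<\infty$.
\end{definition}

Such a solution satisfies the energy equality and is the only Leray--Hopf solution with its datum. Suppose that $\Omega$ is the torus or has a smooth boundary, that $\alpha$ is bounded and that $u_0\in V(\Omega)$. Then $u$ solves the NSE in Serrin's class with the square integrable force $f-\alpha u-F(u)$. Hence $u\in L^\infty(0,T;V)\cap L^2(0,T;H^2)$ for all $T$, and for the NSE with a smooth force it is smooth for $t>0$ (see \cite{Sohr}).

Let us recall what is known for constant $\alpha$ in a fixed domain. Global regularity holds when $r>3$ \cite{KZ,HR}. For $r=3$ on the torus, Hajduk and Robinson \cite{HR} proved global regularity when $4\mu\beta\ge1$. They also proved the energy equality for all $\beta>0$, using the fact that weak solutions then lie in Lions' class $L^4(0,T;L^4)$ \cite{Lions60}. For $r<3$ the absorption term does not provide this bound. For the NSE, regularity and uniqueness are now known to fail in general. OpenAI \cite{OpenAI} constructed a flow that starts from rest and blows up under a smooth compactly supported force. A simplified proof is given by Lei and Ren \cite{LR}, who also report an announcement of unforced blow-up by Alp\"oge and Buckmaster. Leray--Hopf solutions of the unforced NSE can be non-unique \cite{HWY,HQSZ}.

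It is therefore natural to ask whether good behaviour is typical. Fursikov \cite{Fursikov} and Sohr and von Wahl \cite{SW} showed that the NSE have strong solutions for a dense set of forces. Their topologies are too weak to control the energy, and the results give no information about a prescribed force such as $f=0$. Other large-data results rely on a substantial change of the problem, for instance a thin domain \cite{RS} or a strong transport noise \cite{FL,Agresti}. In our first theorem the perturbation is linear, independent of time and arbitrarily small.

\begin{theorem}\label{thm:drag}
Let $u_0\in V(\Omega)\cap L^\infty$. The set of $\alpha\in L^1_+(\Omega)$ for which \eqref{cbf} has a global strong solution contains an open and dense subset of $L^1_+(\Omega)$. Moreover, for every bounded $\alpha\ge0$ and every $\varepsilon>0$ there is a non-negative $a\in C_0^\infty(\Omega)$ with $\norm{a}_{L^1}<\varepsilon$ such that $\alpha+a$ belongs to this set.
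\end{theorem}

In the second theorem the equations are not changed at all.

\begin{theorem}\label{thm:holes}
Let $\alpha\ge0$ be bounded, $u_0\in V(\Omega)\cap L^\infty$ and $\varepsilon>0$. There are finitely many disjoint closed balls $B_j\subset\Omega$, whose radii add up to less than $\varepsilon$, such that \eqref{cbf} has a global strong solution in $\Omega'=\Omega\setminus\bigcup_jB_j$ for some initial condition $u_0'\in V(\Omega')$ with $\norm{u_0'-u_0}_V<\varepsilon$. If $u_0=0$, one can take $u_0'=0$.
\end{theorem}

Some adjustment of a non-zero datum is needed to satisfy the new boundary condition. The theorem applies, for example, to the NSE with the force of \cite{OpenAI}. The smallness of the total radius is reminiscent of the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}. However, covering the singular set of a solution by obstacles changes the flow, and the new flow might become singular elsewhere. We make no use of partial regularity.

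The perturbations above depend on the datum. Our last theorem concerns a single medium and most data.

\begin{definition}\label{def:gwp}
A medium $(W,\alpha)$ is \emph{generically well posed} if:
\begin{enumerate}
\item[(a)] the data $u_0\in W$ that have a global strong solution form an open and dense subset of $W$;
\item[(b)] for every $u_0$ in a dense $G_\delta$ subset of $H_W$, the Leray--Hopf solution $u$ is unique and satisfies the energy equality, and any Leray--Hopf solutions whose data converge to $u_0$ in $L^2$ converge to $u$ in $L^\infty(0,T;L^2)\cap L^2(0,T;W)$ for all $T$.
\end{enumerate}
\end{definition}

To speak of a generic domain we use Mosco convergence \cite{Mosco}: for closed subspaces of $V$, $W_n\to W$ means that the orthogonal projections $P_{W_n}$ converge strongly to $P_W$. This is the convergence under which solutions of the Stokes resolvent problem converge in $H^1$. It is induced by the complete metric $\sum_k2^{-k}\norm{(P_W-P_{W'})e_k}_V$, where $(e_k)$ is an orthonormal basis of $V$. Let $\mathfrak{D}(\Omega)$ be the closure of $\{V(\Omega'):\emptyset\ne\Omega'\subset\Omega\mbox{ open}\}$.

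\begin{theorem}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item[(i)] The medium $(V_\alpha(\Omega),\alpha)$ is generically well posed for every $\alpha$ in a dense $G_\delta$ subset of $L^1_+(\Omega)$.
\item[(ii)] Let $\alpha\ge0$ be bounded. Then $(W,\alpha)$ is generically well posed for every $W$ in a dense $G_\delta$ subset of $\mathfrak{D}(\Omega)$. Arbitrarily near $V(\Omega)$, this subset contains spaces $W=\bigcap_kV(\Omega\setminus(B_1\cup\dots\cup B_k))$, where the $B_j$ are countably many disjoint closed balls of arbitrarily small total radius.
\end{enumerate}
\end{theorem}

For $\alpha=\beta=0$ and $f=0$, part (ii) is a statement about the unforced Navier--Stokes equations. We know of no earlier result of this kind. Its scope should be kept in mind: genericity is meant in the sense of Baire, a generic medium is rough, and we make no claim about \eqref{cbf} with constant coefficients in a prescribed smooth domain.

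The main idea is to choose the coefficient from the solution, by a fixed point argument, in the form
$$ a(x)=\delta\int\abs{u(x,t)}^4\dd t+K\int(\abs{u(x,t)}-M)_+^4\dd t. $$
We have no control of the spatial regularity of this function. It does, however, commute with every operation in the time variable, so we do all our Fourier analysis in $t$, at each fixed $x$. The first term, however small its mass, makes $\abs{u}^4$ uniformly integrable. This forces the second term to have small mass for large $M$, and the second term implies regularity. The use of fractional time derivatives for the NSE goes back to Lions \cite{Lions59}, and testing with the Hilbert transform to Kaplan \cite{Kaplan}. To replace $a$ by obstacles we use the known homogenisation limit to Brinkman's law \cite{Allaire,DGR,FNN}. The passage from a dense set of strong solutions to generic uniqueness is a known category argument, which we use in the form given by Galeati \cite{Galeati} for the $2$D Euler equations.

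\section{Preliminaries}

We write $\norm{\cdot}_s$ for the norm of $L^s(\T\times\R)$, and
$$ \norm{v}_\fa^2:=\int_\R\fa(v(t))\dd t,\qquad \delta_hv:=v(\cdot+h)-v,\qquad b(u,v,w):=\dual{(u\cdot\nabla)v}{w}. $$
Recall that $b(u,w,w)=0$ for $u,w\in V$, and that
\begin{equation}\label{lady}
\norm{v}_{L^4}\le C\norm{v}^{1/4}\norm{v}_V^{3/4},\qquad \norm{v}_{L^3}\le C\norm{v}^{1/2}\norm{v}_V^{1/2}.
\end{equation}

All Fourier multipliers act in the time variable only. The operators $D^\sigma$ and $\Hi$ have the symbols $\abs{\tau}^\sigma$ and $i\operatorname{sgn}\tau$. For an interval $I\subset[0,\infty)$, the function $\phi_I$ is obtained from $\phi$ by keeping the frequencies with $\abs{\tau}\in I$. By the theorem of M.~Riesz, $\Hi$ and $\phi\mapsto\phi_I$ are bounded on $L^s(\R)$ for $1<s<\infty$, uniformly in $I$. The one-dimensional Sobolev inequality gives
\begin{equation}\label{sob}
\norm{\phi}_{L^4(\R)}^2\le C\norm{\phi}_{L^2(\R)}\norm{D^{1/2}\phi}_{L^2(\R)},\qquad \norm{\phi}_{L^6(\R)}\le C\norm{D^{1/3}\phi}_{L^2(\R)}.
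\end{equation}
For $v\in H^1(\R;W)$, Plancherel's theorem gives
\begin{equation}\label{planch}
\begin{aligned}
\int\dual{\partial_tv}{\Hi v_I}\dd t&=\norm{D^{1/2}v_I}_2^2,&\qquad \int\dual{\partial_tv}{v_I}\dd t&=0,\\
\int\fa(v,v_I)\dd t&=\norm{v_I}_\fa^2,& \int\fa(v,\Hi v)\dd t&=0.
\end{aligned}
\end{equation}
The second line holds because $\alpha$ does not depend on time.

The first part of the next lemma is an embedding of Nikol'ski\u\i\ spaces (see \cite{Simon}).

\begin{lemma}\label{lem:nik}
\leavevmode
\begin{enumerate}
\item[(i)] Let $T\le\infty$. If $\norm{v}_{L^2(-\infty,T;V)}\le A$ and $\norm{\delta_hv}_{L^2(-\infty,T-h;V)}\le Ah^{1/2}$ for $0<h\le1$, then $\norm{v}_{L^s(-\infty,T;V)}\le C_sA$ for $2\le s<\infty$.
\item[(ii)] Let $(v_n)$ be bounded in $L^s(\R;V)$ for every $2\le s<\infty$. Suppose that $\norm{\delta_hv_n}_2\le Ch^{1/2}$ and $\norm{v_n(t)}\le\gamma(t)$, where $\gamma\in L^2(\R)\cap L^\infty(\R)$. Then a subsequence converges in $L^s(\R;L^4)$ for every such $s$.
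\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $v^k$ be the step function obtained by averaging $v$ over a dyadic partition of $(-\infty,T)$ into intervals of length $2^{-k}$. The hypothesis gives $\norm{v-v^k}_{L^2(V)}\le A2^{-k/2}$. Comparing norms of step functions, we obtain $\norm{v^0}_{L^s(V)}\le A$ and $\norm{v^{k+1}-v^k}_{L^s(V)}\le CA2^{-k/s}$, which is summable.

(ii) The Kolmogorov--Riesz theorem gives a subsequence converging in $L^2(\T\times\R)$, and hence in $L^s(\R;L^2)$. Now apply \eqref{lady}.
\end{proof}

We also need the classical weak--strong estimate (see \cite{Sohr}), with the energy defect retained.

\begin{lemma}\label{lem:ws}
Let $u$ be a Leray--Hopf solution and $U$ a global strong solution in the same medium. Then
$$ \sup_{t\le T}\big(\norm{u(t)-U(t)}^2+d_u(t)\big)+\int_0^T\fa(u-U)\dd t\le C(U,T)\norm{u(0)-U(0)}^2. $$
It is enough that $u$ be defined on $[0,T]$.
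\end{lemma}
\begin{proof}
We have $N(u)\in L^{4/3}(0,T;V')$, $N(U)\in L^2(0,T;V')$ and $U\in L^4(0,T;V)$. After mollification in time, each solution can therefore be used as a test function for the other, and $d_U\equiv0$. For $w=u-U$ this yields
$$ \frac12\norm{w(t)}^2+d_u(t)+\int_0^t\big(\fa(w)+\dual{F(u)-F(U)}{w}\big)=\frac12\norm{w(0)}^2-\int_0^tb(w,U,w). $$
The map $F$ is monotone, and $\abs{b(w,U,w)}\le\frac\mu2\norm{w}_V^2+C\norm{U}_V^4\norm{w}^2$ by \eqref{lady}. Gronwall's lemma finishes the proof.
\end{proof}

Our estimates will be proved for Galerkin approximations, for which all the calculations are legitimate. We call a medium \emph{coercive} if $\norm{v}_V^2\le R\,\fa(v)$ on $W$ for some $R$. We call the triple $(W,\alpha,u_0)$, with $u_0\in W$, \emph{$R$-admissible} if in addition $\fa(u_0)\le R$. Given a finite-dimensional space $Y\subset W$ containing $u_0$, the \emph{Galerkin solution} is the function $u:[0,\infty)\to Y$ with $u(0)=u_0$ that satisfies \eqref{weak} for all $\varphi\in Y$. We always extend it to negative times by $u(t)=e^tu_0$, and we set $f=0$ there.

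From now on, constants in estimates for Galerkin solutions may depend on $R$, $\mu$, $\beta$, $r$, $f$ and the torus. They do not otherwise depend on $W$, $\alpha$ or $Y$.

Testing with $u$ gives $\frac{\mathrm{d}}{\mathrm{d}t}\norm{u}+R^{-1}\norm{u}\le\norm{f}$ for $t>0$, and
\begin{equation}\label{energy}
\norm{u(t)}\le\gamma(t),\qquad \norm{u}_{L^2(\R;V)}^2+\norm{u}_\fa^2+\beta\norm{u}_{r+1}^{r+1}\le C,
\end{equation}
where $\gamma\in L^2(\R)\cap L^\infty(\R)$ depends only on $R$ and $f$. In particular $u$ exists globally and $u\in H^1(\R;Y)$. On the whole line it satisfies
\begin{equation}\label{gal}
\dual{\partial_tu}{\varphi}+\fa(u,\varphi)+\dual{N(u)}{\varphi}=\dual{f+g}{\varphi},\qquad\varphi\in Y,
\end{equation}
where $g(t)=0$ for $t>0$, while for $t<0$
$$ \dual{g(t)}{\varphi}=e^t\big(\dual{u_0}{\varphi}+\fa(u_0,\varphi)\big)+e^{2t}b(u_0,u_0,\varphi)+e^{rt}\dual{F(u_0)}{\varphi}. $$
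The coefficient of each exponential is bounded by $C\fa(\varphi)^{1/2}$, and the Fourier transform of $e^{\kappa t}1_{t<0}$ is $O((1+\abs{\tau})^{-1})$ for $\kappa\ge1$. Hence, for $\varphi\in L^2(\R;Y)$ and $h,\omega>0$,
\begin{equation}\label{gest}
\Big|\int\dual{g}{\varphi}\Big|+h^{-1/2}\Big|\int\dual{\delta_hg}{\varphi}\Big|+\omega^{1/2}\Big|\int\dual{g}{\varphi_{(\omega,\infty)}}\Big|\le C\norm{\varphi}_\fa.
\end{equation}
Finally, let $T\le\infty$ and let $\varphi\in L^2(\R;Y)\cap L^4(\R;Y)$ vanish for $t>T$. Writing $b(u,u,\varphi)=-\dual{u\otimes u}{\nabla\varphi}$, we deduce from \eqref{energy}--\eqref{gest} that
\begin{equation}\label{dt}
\Big|\int\dual{\partial_tu}{\varphi}\dd t\Big|\le C\big(1+\norm{u}_{L^4(-\infty,T;L^4)}^2\big)\norm{\varphi}_\fa+C\beta^{1/(r+1)}\norm{\varphi}_{r+1}.
\end{equation}

\section{Two estimates in the time variable}

In this section $u$ is a Galerkin solution for an $R$-admissible triple. We first show that a drag of arbitrarily small mass, if correctly placed, keeps $u$ in Lions' class and prevents concentration there.

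\begin{proposition}\label{prop:ui}
Put $q(x):=\int_\R\abs{u(x,t)}^4\dd t$ and $Q:=\norm{q}_{L^1}=\norm{u}_4^4$. Suppose that, for some $\varepsilon>0$,
\begin{equation}\label{hyp1}
\alpha\ge\frac{\varepsilon q}{1+Q}\quad\mbox{a.e.}
\end{equation}
Then $Q\le C(\varepsilon)$. Moreover, for every $\eta>0$ there is $M=M(\eta,\varepsilon,R)$ such that
$$ \norm{(\abs{u}-M)_+}_4\le\eta. $$
\end{proposition}
\begin{proof}
\emph{Step 1: the bound on $Q$.} Let $m(x):=\int_\R\abs{u(x,t)}^2\dd t$. By \eqref{energy} we have $\int\alpha m\dd x\le C$, so \eqref{hyp1} gives
$$ \int qm\dd x\le C\varepsilon^{-1}(1+Q). $$
For an interval $I$ put $q_I(x):=\int\abs{u_I}^4\dd t$ and $e_I(x):=\int\abs{D^{1/2}u_I}^2\dd t$. At almost every $x$, the theorem of M.~Riesz gives $q_I\le Cq$, and \eqref{sob} gives $q_I\le Cme_I$. Thus $q_I\le C(qm)^{1/2}e_I^{1/2}$, and the Cauchy--Schwarz inequality yields
\begin{equation}\label{key}
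\norm{u_I}_4^4\le C\varepsilon^{-1/2}(1+Q)^{1/2}\norm{D^{1/2}u_I}_2.
\end{equation}
On the other hand, \eqref{planch} and \eqref{dt} with $\varphi=\Hi u_I$ give
\begin{equation}\label{half}
\norm{D^{1/2}u_I}_2^2\le C(1+Q)^{1/2}\norm{u_I}_\fa+C\beta^{1/(r+1)}\norm{u_I}_{r+1}.
\end{equation}
For $I=[0,\infty)$ the right-hand side of \eqref{half} is at most $C(1+Q)^{1/2}$. Therefore
$$ Q\le C\varepsilon^{-1/2}(1+Q)^{3/4}, $$
which bounds $Q$, and with it $\norm{D^{1/2}u}_2$. In the rest of the proof the constants may depend on $\varepsilon$.

\emph{Step 2: a frequency band with little energy.} Let $k\ge2$ be an integer. The $k$ intervals $(\omega,\omega^4]$ with $\omega=k^{4^j}$, $0\le j<k$, are disjoint. By Plancherel's theorem we can choose one of them so that, in the decomposition
$$ u=z+y+w,\qquad z=u_{[0,\omega]},\quad y=u_{(\omega,\omega^4]},\quad w=u_{(\omega^4,\infty)}, $$
we have $\norm{y}_\fa^2+\norm{D^{1/2}y}_2^2\le C/k$. By \eqref{key},
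\begin{equation}\label{mid}
\norm{y}_\fa+\norm{y}_4^4\le Ck^{-1/2}.
\end{equation}
For the low frequencies, the Cauchy--Schwarz inequality in $\tau$ and the embedding $V\subset L^6$ give
\begin{equation}\label{low}
\norm{z}_{L^\infty(\R;V)}\le C\omega^{1/2},\qquad \norm{z}_6^6\le C\norm{z}_{L^\infty(\R;V)}^4\norm{z}_{L^2(\R;V)}^2\le C\omega^2.
\end{equation}
For the high frequencies, Step 1 and \eqref{lady} give
\begin{equation}\label{high}
\norm{w}_2\le C\omega^{-2},\qquad \norm{w}_{L^2(\R;L^3)}\le C\omega^{-1},\qquad \norm{w}_4\le C.
\end{equation}

\emph{Step 3: the high frequencies are small.} We test \eqref{gal} with $w$. By \eqref{planch},
$$ \norm{w}_\fa^2+\int\dual{F(u)}{w}\dd t=\int\dual{f+g}{w}\dd t-\int b(u,z+y,w)\dd t. $$
The first integral on the right is at most $C\omega^{-2}$, by \eqref{gest} and \eqref{high}. The second is bounded in absolute value by
$$ \norm{u}_{L^2(\R;L^6)}\norm{z}_{L^\infty(\R;V)}\norm{w}_{L^2(\R;L^3)}+\norm{u}_4\norm{\nabla y}_2\norm{w}_4\le C\big(\omega^{-1/2}+k^{-1/2}\big). $$
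For the absorption term we use the elementary inequalities
$$ F(u)\cdot w\ge F(z+y)\cdot w+2^{1-r}\beta\abs{w}^{r+1},\qquad \abs{F(\xi)}\le\beta\big(\abs{\xi}+\abs{\xi}^3\big). $$
The second of these gives
$$ \Big|\int\dual{F(z+y)}{w}\dd t\Big|\le C\big(1+\norm{z}_6^3\big)\norm{w}_2+C\norm{y}_4^3\norm{w}_4\le C\big(\omega^{-1}+k^{-3/8}\big). $$
Since $\omega\ge k$, we conclude that
$$ \norm{w}_\fa^2+\beta\norm{w}_{r+1}^{r+1}\le Ck^{-3/8}. $$
By \eqref{half} and \eqref{key}, $\norm{w}_4$ is then bounded by a constant times a negative power of $k$. In view of \eqref{mid}, we can fix $k=k(\eta,\varepsilon,R)$ such that $\norm{y}_4+\norm{w}_4\le\eta/2$.

Finally, $(\abs{u}-M)_+\le(\abs{z}-M)_++\abs{y}+\abs{w}$, and by \eqref{low}
$$ \norm{(\abs{z}-M)_+}_4^4\le M^{-2}\norm{z}_6^6\le CM^{-2}\omega^2. $$
As $\omega\le k^{4^k}$, it remains to take $M$ large in terms of $k$ and $\eta$.
\end{proof}

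The second estimate is a regularity criterion. For $U_2=0$ it is a condition of Serrin type. Its point is that any part of the velocity whose fourth power, integrated in time, is dominated by the drag can be disregarded.

\begin{proposition}\label{prop:reg}
There is a constant $K=K(\mu,\beta)$ with the following property. Let $0<T\le\infty$, and suppose that $\abs{u}\le U_1+U_2$ on $\T\times(-\infty,T)$, where $U_1,U_2\ge0$,
$$ \norm{u}_{L^4(-\infty,T;L^4)}+\norm{U_1}_{L^{12}(-\infty,T;L^4)}\le A\quad\mbox{and}\quad K\int_{-\infty}^TU_2^4\dd t\le\alpha\quad\mbox{a.e.} $$
Then, for $0<h\le1$ and $2\le s<\infty$,
$$ \norm{\delta_hu}_{L^2(-\infty,T-h;V)}\le C(A)h^{1/2},\qquad \norm{u}_{L^s(-\infty,T;V)}\le C(A,s). $$
The constants do not depend on $T$.
\end{proposition}
\begin{proof}
Let $J=(-\infty,T-h)$, and allow the constants to depend on $A$. We first apply \eqref{dt} to $\varphi(t)=\int_{t-h}^t1_J\,\delta_hu\dd t'$. This function vanishes for $t>T$, and its norms in \eqref{dt} are at most $2h$ times those of $u$. By Fubini's theorem,
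\begin{equation}\label{diffL2}
\norm{1_J\,\delta_hu}_2^2=\int\dual{\partial_tu}{\varphi}\dd t\le Ch.
\end{equation}

For $\lambda\ge1$ and $\psi\in H^1(\R;Y)$ define
$$ \norm{\psi}_{(\lambda)}^2:=\norm{D^{1/2}\psi}_2^2+\norm{\psi}_\fa^2+\lambda\norm{\psi}_2^2. $$
Let $S:=1_J(\abs{u}+\abs{u(\cdot+h)})$. We claim that
\begin{equation}\label{mult}
\norm{S\psi}_2\le\theta\norm{\psi}_{(\lambda)},\qquad \theta:=C_0K^{-1/4}+C\lambda^{-1/24},
\end{equation}
where $C_0$ is an absolute constant. Indeed, $S\le S_1+S_2$ with $S_i:=1_J(U_i+U_i(\cdot+h))$, and $\int S_2^4\dd t\le16\alpha/K$. Using H\"older's inequality and \eqref{sob} in $t$, and then the Cauchy--Schwarz inequality in $x$, we find
\begin{align*}
\norm{S_2\psi}_2^2&\le C_0^2K^{-1/2}\int\alpha^{1/2}\norm{\psi(x,\cdot)}_{L^2(\R)}\norm{D^{1/2}\psi(x,\cdot)}_{L^2(\R)}\dd x\\
&\le C_0^2K^{-1/2}\norm{\psi}_\fa\norm{D^{1/2}\psi}_2.
\end{align*}
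Next, $\abs{\tau}^{2/3}\le\lambda^{-1/3}(\abs{\tau}+\lambda)$, so Minkowski's inequality and \eqref{sob} give $\norm{\psi}_{L^6(\R;L^2)}\le C\lambda^{-1/6}\norm{\psi}_{(\lambda)}$. By \eqref{lady},
$$ \norm{S_1\psi}_2\le2A\norm{\psi}_{L^{12/5}(\R;L^4)}\le C\norm{\psi}_{L^6(\R;L^2)}^{1/4}\norm{\psi}_{L^2(\R;V)}^{3/4}\le C\lambda^{-1/24}\norm{\psi}_{(\lambda)}. $$
This proves \eqref{mult}.

Now let $w\in H^1(\R;Y)$ solve the linear system with constant coefficients
$$ \dual{\partial_tw+\lambda w}{\varphi}+\fa(w,\varphi)=\dual{\delta_hf+\delta_hg}{\varphi}+1_J\dual{\lambda\delta_hu-\delta_hN(u)}{\varphi},\qquad\varphi\in Y. $$
By \eqref{gal}, the difference $w-\delta_hu$ solves the homogeneous system on $J$. It is square integrable near $-\infty$, so it vanishes on $J$. Consequently
$$ 1_J\abs{\delta_h(u\otimes u)}\le S\abs{w},\qquad 1_J\abs{\delta_hF(u)}\le3\beta(1+S^2)\abs{w}. $$
We test with $\varphi=w+\Hi w$, for which $\norm{\varphi}_{(\lambda)}=\sqrt2\norm{w}_{(\lambda)}$. By \eqref{planch}, the left-hand side integrates to $\norm{w}_{(\lambda)}^2$. The force contributes at most $\norm{f}_2\norm{\delta_{-h}\varphi}_2\le Ch^{1/2}\norm{D^{1/2}\varphi}_2$. Using also \eqref{gest}, \eqref{diffL2} and \eqref{mult}, we obtain
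$$ \norm{w}_{(\lambda)}\le C\lambda^{1/2}h^{1/2}+\sqrt2\big(\mu^{-1/2}\theta+3\beta\theta^2+3\beta\lambda^{-1}\big)\norm{w}_{(\lambda)}. $$
We choose first $K=K(\mu,\beta)$ and then $\lambda$ so large that the last coefficient is at most $1/2$. Then $\norm{w}_\fa\le Ch^{1/2}$, which gives the first assertion. The second follows from Lemma \ref{lem:nik}(i).
\end{proof}

\section{Stability with respect to the medium}

We call a triple $(W,\alpha,u_0)$, with $u_0\in W$, \emph{regular} if the medium is coercive and $u_0$ has a global strong solution. Here we show that regularity persists under a weak kind of convergence of media.

Let $(W_n,\alpha_n)$ be media with forms $\fa_n$. For $v_n\in W_n$, possibly defined only along a subsequence, we write $v_n\leadsto v$ if $v_n\to v$ in $L^2$ and $\sup_n\fa_n(v_n)<\infty$. In that case $v_n\to v$ weakly in $V$ and strongly in $L^4$.

\begin{definition}\label{def:conv}
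The media $(W_n,\alpha_n)$ \emph{converge} to $(W,\alpha)$ if:
\begin{enumerate}
\item[(a)] $v_n\leadsto v$ implies $v\in W$;
\item[(b)] for every $\varphi$ in a dense subset of $W$ there is a full sequence $\varphi_n\leadsto\varphi$ such that $\fa_n(v_n,\varphi_n)\to\fa(v,\varphi)$ whenever $v_n\leadsto v$.
\end{enumerate}
\end{definition}

Taking $v_n=\varphi_n$ in (b) gives $\fa_n(\varphi_n)\to\fa(\varphi)$. By a diagonal argument,
\begin{equation}\label{recovery}
\mbox{for every $v\in W$ there are $v_n\leadsto v$ with $\fa_n(v_n)\to\fa(v)$.}
\end{equation}
Also, if $v_n\leadsto v$, we can pass to the limit in $\fa_n(v_n)\ge2\fa_n(v_n,\varphi_n)-\fa_n(\varphi_n)$ and then let $\varphi\to v$. This gives $\fa(v)\le\liminf\fa_n(v_n)$.

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha_n\to\alpha$ in $L^1_+(\Omega)$ and $\alpha\in L^{3/2}$, then $(V_{\alpha_n}(\Omega),\alpha_n)$ converges to $(V(\Omega),\alpha)$.
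\item[(ii)] If $\alpha$ is bounded and $W_n\to W$ in the sense of Mosco, then $(W_n,\alpha)$ converges to $(W,\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), condition (a) is clear. For (b) take $\varphi_n=\varphi\in\Ds(\Omega)$ and note that
$$ \Big|\int(\alpha_n-\alpha)v_n\cdot\varphi\dd x\Big|\le\norm{\varphi}_{L^\infty}\norm{\alpha_n-\alpha}_{L^1}^{1/2}\Big(\int(\alpha_n+\alpha)\abs{v_n}^2\dd x\Big)^{1/2}\to0. $$
In (ii), $v_n=P_{W_n}v_n$ converges weakly to $P_Wv$, which gives (a). For (b) take $\varphi_n=P_{W_n}\varphi$.
\end{proof}

\begin{proposition}\label{prop:stab}
Suppose that $(W_n,\alpha_n)$ converges to $(W,\alpha)$, that $u_{0,n}\leadsto u_0$, and that $(W,\alpha,u_0)$ is regular. Then $(W_n,\alpha_n,u_{0,n})$ is regular for all large $n$.
\end{proposition}
\begin{proof}
The triples are $R$-admissible for some $R$ and all large $n$. Otherwise, along a subsequence, there would be $v_n\leadsto v$ with $\norm{v_n}_V=1$ and $\fa_n(v_n)\to0$. Then $\norm{v}=1$ and $\fa(v)=0$, contrary to the coercivity of the limit.

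Let $u$ be the strong solution of the limit problem and put $A:=1+\norm{u}_{L^{12}(0,\infty;L^4)}$. Choose a dense sequence $(\varphi^i)$ in $W$, with $\varphi^i_n\leadsto\varphi^i$ as in Definition \ref{def:conv}(b). Suppose that the conclusion fails along a subsequence.

For each $n$ in this subsequence there is a finite-dimensional space $Y_n\subset W_n$, containing $u_{0,n},\varphi_n^1,\dots,\varphi_n^n$, whose Galerkin solution $u_n$ has norm greater than $A$ in $L^{12}(0,\infty;L^4)$. Indeed, a bound in $L^{12}(L^4)$ together with \eqref{energy} gives a bound in $L^4(L^4)$. If there were no such $Y_n$, Proposition \ref{prop:reg} with $U_2=0$ would therefore apply uniformly to a sequence of spaces exhausting $W_n$. By Lemma \ref{lem:nik}(ii), we would obtain a global strong solution in the limit.

Choose $T_n$ with $\norm{u_n}_{L^{12}(0,T_n;L^4)}=A$. Proposition \ref{prop:reg} with $T=T_n$ and $U_2=0$, together with \eqref{energy}, shows that the functions $v_n:=1_{(0,T_n)}u_n$ satisfy the hypotheses of Lemma \ref{lem:nik}(ii). Along a further subsequence, $T_n\to T_*\in[0,\infty]$ and $v_n\to v$ in $L^s(\R;L^4)$ for all $2\le s<\infty$. The limit vanishes outside $(0,T_*)$, belongs to each $L^s(\R;V)$, and satisfies
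\begin{equation}\label{contr}
\norm{v}_{L^{12}(0,T_*;L^4)}=A.
\end{equation}
In particular $T_*>0$. The lower semicontinuity noted after \eqref{recovery} and Fatou's lemma give $v\in L^2(\R;W)$.

We test the equation for $u_n$ with $\zeta(t)\varphi_n^i$, where $\zeta\in C^1$ has compact support in $[0,T_*)$. The term involving $\fa_n$ converges by Definition \ref{def:conv}(b), since $\int\zeta u_n\dd t\leadsto\int\zeta v\dd t$. The nonlinear terms converge by the strong convergence in $L^4(L^4)$. Thus $v$ is a strong solution of the limit problem on $[0,T_*)$ with datum $u_0$. By Lemma \ref{lem:ws} it equals $u$ there, which contradicts \eqref{contr}.
\end{proof}

\section{Global existence for generic Darcy coefficients}

We can now construct the coefficient described in the introduction.

\begin{proposition}\label{prop:fixed}
Let $\alpha_0\in L^\infty(\Omega)$ be bounded below by a positive constant, and let $u_0\in V(\Omega)\cap L^\infty$ and $\varepsilon>0$. There is a non-negative $a\in L^{3/2}(\Omega)$ with $\norm{a}_{L^1}\le2\varepsilon$ such that $(V(\Omega),\alpha_0+a,u_0)$ is regular.
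\end{proposition}
\begin{proof}
Since $u_0$ is bounded, there is a single $R$ for which $(V(\Omega),\alpha_0+a,u_0)$ is $R$-admissible whenever $a\ge0$ is bounded and $\norm{a}_{L^1}\le2\varepsilon$. Take $K$ from Proposition \ref{prop:reg}, and take $M$ from Proposition \ref{prop:ui} with $\eta=(\varepsilon/K)^{1/4}$.

Fix a finite-dimensional space $Y\subset V(\Omega)\cap L^\infty$ containing $u_0$. Let $\mathcal{M}$ be the compact convex set of symmetric bilinear forms $\mathfrak{m}$ on $Y$ such that
$$ 0\le\mathfrak{m}(\varphi,\varphi)\le2\varepsilon\norm{\varphi}_{L^\infty}^2\quad\mbox{for all}\quad\varphi\in Y. $$
Given $\mathfrak{m}\in\mathcal{M}$, add it to the form $\fa$ associated with $\alpha_0$, and let $u$ be the resulting Galerkin solution, extended to negative times as before. The bound $\norm{u(t)}\le\gamma(t)$ remains valid because $\mathfrak{m}\ge0$. Define
$$ q:=\int_\R\abs{u}^4\dd t,\qquad q_M:=\int_\R(\abs{u}-M)_+^4\dd t, $$
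and
\begin{equation}\label{defa}
a:=\frac{\varepsilon q}{1+\norm{q}_{L^1}}+\frac{Kq_M}{\max\{1,K\varepsilon^{-1}\norm{q_M}_{L^1}\}}.
\end{equation}
All norms on $Y$ are equivalent. Hence $a\in L^\infty(\Omega)$, and by dominated convergence $a$ depends continuously on $\mathfrak{m}$. Since $\norm{a}_{L^1}\le2\varepsilon$, the form $\int a\,\varphi\cdot\psi\dd x$ belongs to $\mathcal{M}$. By Brouwer's theorem there is an $\mathfrak{m}$ for which this form equals $\mathfrak{m}$. For this choice, $u$ is the Galerkin solution for the coefficient $\alpha=\alpha_0+a$, and $a$ is given in terms of $u$ by \eqref{defa}.

The first term of \eqref{defa} guarantees \eqref{hyp1}. By Proposition \ref{prop:ui}, $\norm{u}_4\le C$ and $K\norm{q_M}_{L^1}\le\varepsilon$. The second denominator in \eqref{defa} therefore equals $1$, and $\alpha\ge Kq_M$. We may now apply Proposition \ref{prop:reg} with $T=\infty$ and
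$$ U_1=\min\{\abs{u},M\},\qquad U_2=(\abs{u}-M)_+, $$
because $\norm{U_1(t)}_{L^4}^4\le M^2\gamma(t)^2$. This bounds $u$ in every $L^s(\R;V)$, $2\le s<\infty$, and gives $\norm{\delta_hu}_2\le Ch^{1/2}$. By Minkowski's inequality,
$$ \norm{a}_{L^{3/2}}\le(\varepsilon+K)\int_\R\norm{u(t)}_{L^6}^4\dd t\le C. $$
None of these bounds depends on $Y$.

Take an increasing sequence of spaces $Y_n$ with dense union in $V(\Omega)$, and let $u_n$ and $a_n$ be the functions just constructed. Along a subsequence, $u_n\to u$ in $L^s(\R;L^4)$ by Lemma \ref{lem:nik}(ii) and weakly in $L^s(\R;V)$, for all $2\le s<\infty$. Also $a_n\rightharpoonup a$ in $L^{3/2}$, so $a\ge0$ and $\norm{a}_{L^1}\le2\varepsilon$. The test functions in $\bigcup_nY_n$ are bounded and $u_n$ converges strongly in $L^2(\R;L^3)$. We can therefore pass to the limit in the term $a_nu_n$, as well as in all the others. The limit $u$ is a global strong solution for $\alpha_0+a$.
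\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drag}]
The coefficients $\alpha_0+a$ given by Proposition \ref{prop:fixed} are dense in $L^1_+(\Omega)$ and belong to $L^{3/2}$. By Lemma \ref{lem:examples}(i) and Proposition \ref{prop:stab} with $u_{0,n}=u_0$, each of them has a neighbourhood in $L^1_+(\Omega)$ on which $(V_\alpha(\Omega),\alpha,u_0)$ is regular. This proves the first assertion.

For the second, apply Proposition \ref{prop:fixed} to $\alpha_0=\alpha+\kappa$, with a small constant $\kappa>0$ and with $\varepsilon/4$ in place of $\varepsilon$. Then approximate $\kappa+a$ in $L^1$ by non-negative functions in $C_0^\infty(\Omega)$. Note that all the triples obtained in this proof are regular.
\end{proof}

\section{Global existence in perforated domains}

A cloud of small fixed spheres acts on a viscous fluid as a Darcy term \cite{Allaire,DGR}. We include a proof, with the usual correctors, of the precise form of this fact that we need.

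Let $a\in C_0^\infty(\Omega)$ be non-negative and put $\ell=L/n$. Let $x_j$ be the points of the lattice $\ell\mathbb{Z}^3$ in $\T$ at which $a>0$, and let $B_j$ be the closed ball with centre $x_j$ and radius
$$ \rho_j:=\frac{\ell^3a(x_j)}{6\pi\mu}. $$
Set $\Omega_n:=\Omega\setminus\bigcup_jB_j$. We take $n$ so large that $\rho_j<\ell/8$ and the balls $B(x_j,\ell)$ lie in $\Omega$. Observe that
\begin{equation}\label{radii}
\sum_j\rho_j\to\frac{\norm{a}_{L^1}}{6\pi\mu}\quad\mbox{as}\quad n\to\infty.
\end{equation}

\begin{lemma}\label{lem:brinkman}
If $\alpha\ge0$ is bounded, then $(V(\Omega_n),\alpha)$ converges to $(V(\Omega),\alpha+a)$.
\end{lemma}
\begin{proof}
Condition (a) of Definition \ref{def:conv} is clear. For (b), fix $\varphi\in\Ds(\Omega)$ and write $c_j=\varphi(x_j)$ and $\xi=x-x_j$. Stokes' solution for a translating sphere has velocity $\curl(\psi_j\,c_j\times\xi)$ and pressure $p_j$, where
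$$ \psi_j=\frac{3\rho_j}{4\abs{\xi}}-\frac{\rho_j^3}{4\abs{\xi}^3},\qquad p_j=\frac{3\rho_j\,c_j\cdot\xi}{2\abs{\xi}^3}\qquad\mbox{outside }B_j, $$
and $\psi_j=1/2$, $p_j=0$ in $B_j$. The velocity equals $c_j$ in $B_j$. The pair solves the Stokes system with unit viscosity, with a force $\sigma_j$ distributed uniformly on $\partial B_j$ and of total $6\pi\rho_jc_j$.

Let $\chi$ be smooth, equal to $1$ on $[0,1/4]$ and supported in $[0,1/2)$. Put $\chi_j=\chi(\abs{\xi}/\ell)$ and $\Theta_j:=\curl(\chi_j\psi_j\,c_j\times\xi)$. Then
\begin{equation}\label{corr}
-\Delta\Theta_j+\nabla(\chi_jp_j)=\sigma_j-G_j,
\end{equation}
where $G_j$ is supported in $\{\ell/4\le\abs{\xi}\le\ell/2\}$ and $\abs{G_j}\le C\rho_j\ell^{-3}\le C$. Integrating \eqref{corr} gives $\mu\int G_j=\ell^3a(x_j)\varphi(x_j)$. Hence
\begin{equation}\label{Gweak}
\mu\sum_jG_j\rightharpoonup a\varphi\quad\mbox{in }L^2.
\end{equation}
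The explicit formula also gives $\norm{\nabla\Theta_j}^2\le C\rho_j$ and $\norm{\Theta_j}^2\le C\rho_j^2\ell$.

Next, $\Psi_j:=\int_0^1s\,(\varphi(x_j+s\xi)-c_j)\times\xi\dd s$ satisfies $\curl\Psi_j=\varphi-c_j$ and $\abs{\nabla^k\Psi_j}\le C\abs{\xi}^{2-k}$ for $k\le2$. So $Z_j:=\curl(\chi(\abs{\xi}/(4\rho_j))\Psi_j)$ equals $\varphi-c_j$ on $B_j$, and $\norm{Z_j}_V^2\le C\rho_j^3$. We define
$$ \varphi_n:=\varphi-\sum_j(\Theta_j+Z_j). $$
This field is divergence-free and compactly supported in $\Omega$. Near $B_j$ it is the curl of a $C^{1,1}$ potential that vanishes on $B_j$. Cutting off that potential in a thin shell around $B_j$ and mollifying, we see that $\varphi_n\in V(\Omega_n)$. The correctors for different $j$ have disjoint supports, so $\varphi_n\leadsto\varphi$ and $\sum_jZ_j\to0$ in $V$.

Finally, let $v_n\leadsto v$. Each $v_n$ is divergence-free and vanishes on the spheres $\partial B_j$. Thus \eqref{corr} and \eqref{Gweak} give
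\begin{align*}
\mu\dual{\nabla v_n}{\nabla\varphi_n}&=\mu\dual{\nabla v_n}{\nabla\varphi}+\mu\sum_j\dual{G_j}{v_n}+o(1)\\
&\to\mu\dual{\nabla v}{\nabla\varphi}+\int a\,v\cdot\varphi\dd x.
\end{align*}
The term containing $\alpha$ converges because $\alpha$ is bounded.
\end{proof}

Theorem \ref{thm:holes} is contained in the following statement.

\begin{proposition}\label{prop:holes}
Let $\alpha\ge0$ be bounded and $u_0\in V(\Omega)\cap L^\infty$. There are regular triples $(V(\Omega^i),\alpha,u_0^i)$, where $\Omega^i$ is obtained from $\Omega$ by removing finitely many disjoint closed balls, such that, as $i\to\infty$, the total radius of the balls tends to zero, $u_0^i\to u_0$ in $V$, and $V(\Omega^i)\to V(\Omega)$ in the sense of Mosco. If $u_0=0$, one can take $u_0^i=0$.
\end{proposition}
\begin{proof}
By the proof of Theorem \ref{thm:drag}, there is a non-negative $a\in C_0^\infty(\Omega)$ with $\norm{a}_{L^1}<1/i$ such that $(V(\Omega),\alpha+a,u_0)$ is regular. Let $\Omega_n$ be the associated perforated domains. For $v\in V(\Omega)\cap L^\infty$ take $v_n\in V(\Omega_n)$ as in \eqref{recovery}, with $v_n=0$ if $v=0$. Then $v_n\rightharpoonup v$ in $V$ and $\mu\norm{\nabla v_n}^2\to\mu\norm{\nabla v}^2+\int a\abs{v}^2$. Therefore
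\begin{equation}\label{close}
\lim_{n\to\infty}\mu\norm{v_n-v}_V^2=\int a\abs{v}^2\dd x\le\frac1i\norm{v}_{L^\infty}^2.
\end{equation}
Let $u_{0,n}$ be this sequence for $v=u_0$. By Lemma \ref{lem:brinkman} and Proposition \ref{prop:stab}, the triple $(V(\Omega_n),\alpha,u_{0,n})$ is regular for all large $n$.

Fix a sequence in $\Ds(\Omega)$ that is dense in $V(\Omega)$. Choose $n$ so large that, in addition, the limits \eqref{radii} and \eqref{close} are attained to within $1/i$, the latter for $u_0$ and for the first $i$ terms of this sequence. Put $\Omega^i=\Omega_n$ and $u_0^i=u_{0,n}$. The distance from any element of $V(\Omega)$ to the subspace $V(\Omega^i)$ then tends to zero, which is the required Mosco convergence.
\end{proof}

\section{Uniqueness and energy equality for generic data}

We first show that, in a given medium, it is enough to find a dense set of regular data.

\begin{lemma}\label{lem:baire}
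If $(W,\alpha,u_0)$ is regular for a dense set of $u_0\in W$, then $(W,\alpha)$ is generically well posed.
\end{lemma}
\begin{proof}
The set of regular data is open in $W$, by Proposition \ref{prop:stab} applied to a constant sequence of media. This gives part (a) of Definition \ref{def:gwp}.

For $k\in\mathbb{N}$, let $\mathcal{O}_k$ be the set of $u_0\in H_W$ for which there is a global strong solution $U$ with
$$ C(U,k)\norm{u_0-U(0)}^2<1/k, $$
where the constant is that of Lemma \ref{lem:ws}. The set $\mathcal{O}_k$ is open and contains all regular data. By Baire's theorem, $\bigcap_k\mathcal{O}_k$ is a dense $G_\delta$ subset of $H_W$.

Let $u_0$ belong to this intersection and fix $k$. By Lemma \ref{lem:ws} there is a single $U$ such that every Leray--Hopf solution $u$ starting sufficiently near $u_0$ satisfies
$$ \sup_{t\le k}\big(\norm{u(t)-U(t)}^2+d_u(t)\big)+\int_0^k\fa(u-U)\dd t<1/k. $$
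Letting $k\to\infty$ gives uniqueness, continuous dependence, and $d_u\equiv0$ for the solution starting at $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For each $m\in\mathbb{N}$ choose a countable $H^1$-dense subset of $\{v\in V(\Omega):\norm{v}_{L^\infty}\le m\}$, and let $(\psi^k)$ enumerate their union. By dominated convergence, this sequence is dense in $V_\alpha(\Omega)$ for every $\alpha\in L^1_+(\Omega)$.

(i) For each $k$, the proof of Theorem \ref{thm:drag} gives an open and dense set of $\alpha$ for which $(V_\alpha(\Omega),\alpha,\psi^k)$ is regular. Lemma \ref{lem:baire} applies to every $\alpha$ in the intersection of these sets.

(ii) Let $\mathcal{U}_{k,m}$ be the set of $W\in\mathfrak{D}(\Omega)$ for which there is $u_0\in W$ such that
$$ (W,\alpha,u_0)\mbox{ is regular}\quad\mbox{and}\quad\norm{u_0-P_W\psi^k}_V<1/m. $$
If $W_n\to W\in\mathcal{U}_{k,m}$, then $(W_n,\alpha,P_{W_n}u_0)$ is regular for large $n$, by Lemma \ref{lem:examples}(ii) and Proposition \ref{prop:stab}. The strict inequality also persists, so $\mathcal{U}_{k,m}$ is open.

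To see that it is dense, let $W=V(\Omega')$ and choose $u_0\in\Ds(\Omega')$ with $\norm{u_0-P_W\psi^k}_V<1/m$. Proposition \ref{prop:holes}, applied in $\Omega'$, gives elements of $\mathcal{U}_{k,m}$ that converge to $W$. Hence $\bigcap_{k,m}\mathcal{U}_{k,m}$ is a dense $G_\delta$ set. Lemma \ref{lem:baire} applies to each of its elements, since $(P_W\psi^k)$ is dense in $W$.

For the last assertion, enumerate the sets $\mathcal{U}_{k,m}$ as $\mathcal{U}^1,\mathcal{U}^2,\dots$. Put $\Omega^0=\Omega$, and let $\mathcal{K}^0$ be any closed neighbourhood of $V(\Omega)$. The density argument above allows us to choose inductively a set $\Omega^i$ and a closed neighbourhood $\mathcal{K}^i\subset\mathcal{K}^{i-1}\cap\mathcal{U}^i$ of $V(\Omega^i)$, where $\Omega^i$ is obtained from $\Omega^{i-1}$ by removing finitely many disjoint closed balls of total radius less than $2^{-i}\varepsilon$. The projections onto a decreasing sequence of closed subspaces converge strongly to the projection onto their intersection. Therefore $\bigcap_iV(\Omega^i)$ belongs to every $\mathcal{K}^i$, and so to every $\mathcal{U}^i$.
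\end{proof}

\end{document}
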